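\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\ov}{\overline}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\PB}{\mathcal{P}\mathfrak{B}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[A short proof of Schur--Weyl duality for twin groups]%
{A short proof of Schur--Weyl duality\\ for twin groups}
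\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Doty and Giaquinto proved that the twin group $TW_n$ and the partial
Brauer algebra centralize each other on tensor powers of an
$n$-dimensional reflection representation, provided that its parameter
$q$ avoids an explicit countable set. We give a short proof that uses
no Lie algebras and no theory of algebraic groups. The key point is
that a nonzero polynomial cannot vanish on infinitely many
hyperplanes. One of the original hypotheses on $q$ turns out to be
unnecessary.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Let $\bE=\C^n$ have basis $\ee_1,\dots,\ee_n$, and fix a complex number
$q\ne 0,-1$. Give $\bE$ the bilinear form
$\bil{\ee_i}{\ee_j}=\delta_{ij}q^{i-1}$, and let $S_i$ be the
orthogonal reflection negating $q\ee_i-\ee_{i+1}$. For $q=1$ these
reflections are the adjacent transpositions. For other $q$ the braid
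relation is lost, and what remains is a representation of the twin
group $TW_n$ of \cite{Kho}. If $[n]_q=1+q+\cdots+q^{n-1}$ is nonzero,
then $\bE$ is the orthogonal sum of a fixed line $\bL$ and a
hyperplane $\bF$.

Doty and Giaquinto \cite[Thm.~8.6]{DG} showed that, for $q$ outside an
explicit countable set, $TW_n$ and the partial Brauer algebra
$\PB_r(n,\delta')$ are in Schur--Weyl duality on $\bE^{\otimes r}$,
the latter acting faithfully exactly when $n>r$. This paper gives a
short proof of their theorem, which appears below as Theorem
\ref{thm:SWD}. We do not need their assumption that
$[1]_q[2]_q\cdots[n-2]_q\ne0$.

With the orthogonal group $\OO(\bF)$ in place of $TW_n$, the duality is
due to Martin and Mazorchuk \cite{MM} and to Halverson and delMas
\cite{HdM}, and it follows from classical invariant theory. The real
task is therefore to compare $TW_n$ with $\OO(\bF)$. In
\cite[\S6]{DG} this is done in the Lie algebra of the Zariski closure
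of the image of $TW_n$. Rodrigues' formula and Chebyshev polynomials
supply some elements of that Lie algebra, and their iterated brackets
are computed and shown to be independent. An appendix to \cite{DG}
gives a second Lie algebra argument, under stronger hypotheses, using
an explicit orthonormal basis.

There are also general density theorems for reflection groups. Deligne
\cite[\S4.4]{Del} proved that a complex algebraic group generated by
the reflections in one spanning orbit of vectors is either finite or
the whole orthogonal group. See \cite{EP} for Euclidean reflection
groups and \cite{BH,ADLM} for Coxeter groups. The quickest route of
this general kind that we know starts from the irreducibility of $\bF$.
A theorem of Steinberg, in the form given in \cite{Hu}, then makes
$\Lambda^2\bF\cong\mathfrak{so}(\bF)$ irreducible, so the Lie algebra
of the Zariski closure is either zero or all of $\mathfrak{so}(\bF)$.

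Our proof uses none of these results, nor any Lie theory. The
condition that the reflection in a vector $v\in\bF$ act on
$\bE^{\otimes r}$ as an element of $\C[TW_n]$ is polynomial in $v$. It
holds on the lines spanned by the orbit of one root, and we show that
no nonzero polynomial vanishes on all those lines. The reason is that
the powers of $S_kS_{k+1}$ move the span of the first $k$ simple roots
through infinitely many hyperplanes in the span of the first $k+1$.
The only matrix computation is the trace of a $2\times2$ matrix. The
comparison with $\OO(\bF)$, the use of $S_kS_{k+1}$, and the idea of
adding one generator at a time come from \cite{DG}, and the orbit of a
root is already the central object in \cite{Del}. Our contribution is
the hyperplane argument, which replaces the Lie algebra.

Section \ref{sec:prelim} fixes notation and states the three textbook
facts that we use. Section \ref{sec:density} contains the new argument.
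Section \ref{sec:PB} gives a direct proof of what we need from
\cite{MM,HdM}, and the duality is obtained in Section \ref{sec:SWD}.

\section{Preliminaries}\label{sec:prelim}\noindent
Throughout, $n\ge2$, $r\ge1$, $q\ne0,-1$, and $[n]_q\ne0$. A vector
$v\in\bE$ is \emph{non-isotropic} if $\bil{v}{v}\ne0$. It then defines
the reflection
\[
S_v(x)=x-2\,\frac{\bil{v}{x}}{\bil{v}{v}}\,v,
\]
which preserves the form and every subspace containing $v$. The
\emph{simple roots} $\ff_i=q\ee_i-\ee_{i+1}$, for $1\le i\le n-1$, are
linearly independent and satisfy
\begin{equation}\label{eq:gram}
\bil{\ff_i}{\ff_i}=q^i(1+q),\quad
\bil{\ff_i}{\ff_{i+1}}=-q^{i+1},\quad
\bil{\ff_i}{\ff_j}=0 \text{ if } |i-j|>1 .
\end{equation}
Put $S_i=S_{\ff_i}$. The twin group is
\[
TW_n=\langle\, t_1,\dots,t_{n-1}\mid t_i^2=1,\ t_it_j=t_jt_i
\text{ if } |i-j|>1\,\rangle ,
\]
and $t_i\mapsto S_i$ defines its action on $\bE$. This is the
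representation studied in \cite{DG}. Let $G$ be its image.

Let $\bL$ be the line through $\ee_1+\cdots+\ee_n$ and let $\bF$ be the
span of the $\ff_i$. The vector $\ee_1+\cdots+\ee_n$ is orthogonal to
each $\ff_i$, and its product with itself is $[n]_q\ne0$. Hence
$\bE=\bL\oplus\bF$, and the form is nondegenerate on both summands. Fix
an orthonormal basis $\uu_0,\dots,\uu_{n-1}$ of $\bE$ with
$\uu_0\in\bL$, so that the other $\uu_i$ lie in $\bF$. We let
$\OO(\bF)$ act on $\bE$ by fixing $\bL$ pointwise. Then
$G\subset\OO(\bF)$.

The remaining hypothesis on $q$, taken from \cite{DG}, is that
\begin{equation}\label{eq:hyp}
q\ne\frac{-\lambda\pm\sqrt{-1-2\lambda}}{1+\lambda}
\quad\text{whenever } \lambda=\cos(2k\pi/m),\ k,m\in\Z,\ m\ge1 .
\end{equation}
The two displayed values are the solutions of
$(1+\lambda)q^2+2\lambda q+(1+\lambda)=0$. (For $\lambda=-1$ they are
undefined, and the equation reads $q=0$.) So \eqref{eq:hyp} says
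precisely that
\[
\lambda_q:=-\frac{1+q^2}{(1+q)^2}
\]
is not of the form $(\zeta+\zeta^{-1})/2$ with $\zeta$ a root of unity.

We use the following standard facts. Here $V$ is a finite-dimensional
complex vector space, carrying a nondegenerate symmetric bilinear form
in the first two.
\begin{itemize}
\item \emph{Cartan--Dieudonn\'e theorem} \cite[Ch.~III]{Art}. The group
  $\OO(V)$ is generated by the reflections in non-isotropic vectors.
\item \emph{First fundamental theorem} \cite[Ch.~II]{Weyl},
  \cite[\S5.3]{GW}. Let $J$ be a finite set. The $\OO(V)$-invariant
  multilinear forms in vectors $y_a\in V$ ($a\in J$) are spanned by the
  products $\prod_{\{a,b\}}\bil{y_a}{y_b}$, one for each partition of
  $J$ into pairs $\{a,b\}$.
\item \emph{Double centralizer theorem} \cite[\S4.1]{GW}. If $V$ is a
  semisimple module for a unital subalgebra $\cA\subset\End(V)$, then
  $\cA$ is the centralizer of its centralizer.
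\end{itemize}

\section{Density}\label{sec:density}\noindent
The aim of this section is the following result.

\begin{thm}\label{thm:density}
Assume \eqref{eq:hyp}. Then the sets $\{g^{\otimes r}:g\in G\}$ and
$\{g^{\otimes r}:g\in\OO(\bF)\}$ span the same subalgebra of
$\End(\bE^{\otimes r})$.
\end{thm}

We first look at two adjacent reflections.

\begin{lem}\label{lem:lines}
Assume \eqref{eq:hyp}, and let $R=S_kS_{k+1}$ with $1\le k\le n-2$.
Then the lines $\C R^j\ff_k$, for $j\in\Z$, are pairwise distinct.
\end{lem}

\begin{proof}
By \eqref{eq:gram}, $R$ acts on the plane $\C\ff_k\oplus\C\ff_{k+1}$ by
the matrix
\[
\begin{bmatrix}-1&\frac{2q}{1+q}\\[2pt] 0&1\end{bmatrix}
\begin{bmatrix}1&0\\[2pt] \frac{2}{1+q}&-1\end{bmatrix},
\]
which has determinant $1$ and trace $4q/(1+q)^2-2=2\lambda_q$. By
\eqref{eq:hyp}, its eigenvalues $\zeta^{\pm1}$ are not roots of unity.
Suppose that $R^j\ff_k=c\,\ff_k$. Then $c=\zeta^{\pm j}$. Also $c^2=1$,
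because $R$ preserves the form and $\ff_k$ is non-isotropic. Hence
$j=0$.
\end{proof}

Let $\Phi\subset\bF$ be the union of the lines $\C g\ff_1$, for
$g\in G$.

\begin{lem}\label{lem:roots}
Assume \eqref{eq:hyp}. A polynomial function on $\bF$ that vanishes on
$\Phi$ is zero.
\end{lem}

\begin{proof}
Let $I$ be the set of such functions, and put
$\bF_k=\C\ff_1\oplus\cdots\oplus\C\ff_k$. We show by induction on $k$
that every $\varphi\in I$ vanishes on $\bF_k$. The case $k=n-1$ is the
lemma, and the case $k=1$ holds because $\bF_1\subset\Phi$.

Suppose that the claim holds for some $k\le n-2$. Let $\varphi\in I$ and
$R=S_kS_{k+1}$. Since $\Phi$ is $G$-stable, $\varphi\circ R^j\in I$, so
$\varphi$ vanishes on $R^j\bF_k$ for every $j\in\Z$. Now $R$ preserves
both $\bF_{k+1}$ and $\bP=\C\ff_k\oplus\C\ff_{k+1}$. So the $R^j\bF_k$
are hyperplanes in $\bF_{k+1}$, and
\[
R^j\bF_k\cap\bP=R^j(\bF_k\cap\bP)=\C R^j\ff_k .
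\]
By Lemma \ref{lem:lines} these hyperplanes are pairwise distinct. The
restriction of $\varphi$ to $\bF_{k+1}$ is thus divisible by infinitely
many non-proportional linear forms, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\cA$ be the algebra spanned by the $g^{\otimes r}$ with $g\in G$.
For $v\in\bF$ define $M_v\in\End(\bE)$ by
\[
M_v(x)=\bil{v}{v}\,x-2\bil{v}{x}\,v .
\]
This depends polynomially on $v$, and $M_v=\bil{v}{v}S_v$ if $v$ is
non-isotropic. If $v=c\,g\ff_1\in\Phi$, then $M_v$ is a scalar multiple
of $gS_1g^{-1}\in G$, so $M_v^{\otimes r}\in\cA$.

Let $\psi$ be any linear functional on $\End(\bE^{\otimes r})$ that
vanishes on $\cA$. The polynomial $v\mapsto\psi(M_v^{\otimes r})$
vanishes on $\Phi$, hence on $\bF$ by Lemma \ref{lem:roots}. As $\psi$
is arbitrary, $M_v^{\otimes r}\in\cA$ for all $v\in\bF$. Thus
$S_v^{\otimes r}\in\cA$ for every non-isotropic $v\in\bF$. These
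reflections generate $\OO(\bF)$, so $g^{\otimes r}\in\cA$ for all
$g\in\OO(\bF)$.
\end{proof}

\begin{rmk}\label{rmk:density}
(i) In the basis $\{\uu_i\}$, one matrix entry of $g\in\OO(\bF)$ is
always $1$. So a polynomial of degree at most $r$ in the entries of $g$
is a linear function of $g^{\otimes r}$, and Theorem \ref{thm:density}
shows that $G$ is Zariski-dense in $\OO(\bF)$. This recovers
\cite[Thm.~6.1]{DG}. The additional factor $\OO(\bL)$ in that statement
should be omitted, since $G$ fixes $\bL$ pointwise.

(ii) In \cite[Rem.~6.11]{DG} it is left open whether density holds when
$[j]_q=0$ for some $j\le n-2$. By (i) it does, under the other
hypotheses. For example, $n=7$ and $q=\exp(4\pi\sqrt{-1}/5)$ give
$[5]_q=0$, $[7]_q\ne0$, and $\lambda_q=2+\sqrt5$.
\end{rmk}

\section{The partial Brauer algebra}\label{sec:PB}\noindent
The results of this section are due to \cite{MM,HdM}, and do not
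involve the twin group. We include proofs for completeness.

A \emph{diagram} is a graph with top vertices $1,\dots,r$ and bottom
vertices $1',\dots,r'$ in which each vertex is either isolated or
joined to exactly one other. The algebra $\PB_r(\delta,\delta')$ has the
diagrams as a basis. To multiply $d_1$ by $d_2$, identify the bottom
row of $d_1$ with the top row of $d_2$. The components of the stacked
graph are cycles and paths, where a single vertex counts as a path. Let
$d_1\circ d_2$ be the diagram in which two outer vertices are joined if
they lie on the same path. Then
\[
d_1d_2=\delta^{N_1}\delta'^{\,N_2}\,d_1\circ d_2 ,
\]
where $N_1$ is the number of cycles and $N_2$ is the number of paths
contained in the middle row. The identity diagram has edges
$\{a,a'\}$. The usual generators differ from it as follows: $s_i$ has
edges $\{i,(i+1)'\}$ and $\{i+1,i'\}$; $e_i$ has edges $\{i,i+1\}$ and
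$\{i',(i+1)'\}$; and in $p_j$ the vertices $j,j'$ are isolated.

Fix $\delta'\ne0$ and choose $\bl\in\bL$ with
$\bil{\bl}{\bl}=\delta'$. As in \cite{HdM}, we define the action of all
diagrams at once. Identify $T\in\End(\bE^{\otimes r})$ with the
multilinear form
\[
\bil{x_1\otimes\cdots\otimes x_r}{T(x_{1'}\otimes\cdots\otimes x_{r'})}
\]
in vectors $x_a\in\bE$ indexed by the vertices. An operator commutes
with $\OO(\bF)$ exactly when its form is $\OO(\bF)$-invariant. For a
diagram $d$, let $\ov d$ be the operator with form
\[
\beta_d(x)=\prod_{\text{edges }\{a,b\}}\bil{x_a}{x_b}
\prod_{\text{isolated }a}\bil{x_a}{\bl}.
\]

\begin{lem}\label{lem:action}
The map $d\mapsto\ov d$ is a representation of $\PB_r(n,\delta')$ on
$\bE^{\otimes r}$.
\end{lem}

\begin{proof}
The identity diagram acts as the identity. The form of
$\ov d_1\ov d_2$ is obtained from $\beta_{d_1}\beta_{d_2}$ by placing a
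basis vector $\uu_i$ at each middle vertex and summing over all
choices. This sum factors over the components of the stacked graph, and
each factor is evaluated by
$\sum_i\bil{y}{\uu_i}\bil{\uu_i}{z}=\bil{y}{z}$. A path through two
outer vertices $a,b$ gives $\bil{x_a}{x_b}$. A path with just one outer
vertex $a$ gives $\bil{x_a}{\bl}$, and a path with none gives
$\bil{\bl}{\bl}=\delta'$. A cycle gives $\sum_i\bil{\uu_i}{\uu_i}=n$.
This is the multiplication rule.
\end{proof}

Explicitly, $s_i$ swaps tensor places $i$ and $i+1$, and $e_i$ acts on
those places by $y\otimes z\mapsto\bil{y}{z}\sum_k\uu_k\otimes\uu_k$.
The generator $p_j$ acts on place $j$ by $y\mapsto\bil{y}{\bl}\bl$,
which is $\delta'$ times the orthogonal projection onto $\bL$. So this
is the action in \cite[Thm.~8.6]{DG}. Turning diagrams upside down is
an anti-automorphism fixing the generators, so it makes no difference
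whether the action is written on the left or on the right.

\begin{prop}\label{prop:PB}
Let $d$ run over all diagrams.
\begin{enumerate}
\item The operators $\ov d$ span $\End_{\OO(\bF)}(\bE^{\otimes r})$.
\item They are linearly independent if and only if $n>r$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Each $\beta_d$ is invariant, since $\OO(\bF)$ fixes $\bl$.
Conversely, let $\beta$ be an invariant form. Write $x_a=y_a+c_a\bl$,
with $y_a\in\bF$ and $c_a=\bil{x_a}{\bl}/\delta'$. By multilinearity,
$\beta$ is a sum, over sets $J$ of vertices, of $\prod_{a\notin J}c_a$
times an invariant multilinear form in the $y_a$ with $a\in J$. Apply
the first fundamental theorem to these forms, and substitute
\[
\bil{y_a}{y_b}=\bil{x_a}{x_b}-\bil{x_a}{\bl}\bil{x_b}{\bl}/\delta' .
\]
Multiplying out expresses $\beta$ as a linear combination of the
$\beta_d$.

(b) Let $n>r$. Given a nontrivial linear combination of the $\beta_d$,
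choose a diagram $d$ occurring in it with as many edges as possible. It
has at most $r\le n-1$ edges. Place $\uu_i$ at both ends of its $i$th
edge, for $i=1,2,\dots$, and place $\bl$ at its isolated vertices. At
this point $x$, the value $\beta_d(x)$ is a power of $\delta'$, while
$\beta_{d'}(x)=0$ unless $d'$ contains every edge of $d$. By the choice
of $d$, exactly one term survives, so the combination is nonzero.

Now let $n\le r$, and put $x_0=x_{0'}=\bl$. Any $n+1$ vectors in $\bE$
are dependent, so
\[
\det\big(\bil{x_a}{x_{b'}}\big)_{0\le a,b\le n}\cdot
\prod_{a=n+1}^{r}\bil{x_a}{x_{a'}}=0 .
\]
Expanding the determinant gives a linear relation among the $\beta_d$.
The identity diagram arises only from the identity permutation, so its
coefficient is $\delta'\ne0$.
\end{proof}

\section{Schur--Weyl duality}\label{sec:SWD}\noindent
We now obtain \cite[Thm.~8.6]{DG}, with one hypothesis fewer.

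\begin{thm}\label{thm:SWD}
Let $q\ne0,-1$ satisfy $[n]_q\ne0$ and \eqref{eq:hyp}, and let
$\delta'\ne0$. Let $TW_n$ act diagonally on $\bE^{\otimes r}$, and let
$\PB_r(n,\delta')$ act as in Lemma \ref{lem:action}. Then the images of
$\C[TW_n]$ and $\PB_r(n,\delta')$ in $\End(\bE^{\otimes r})$ are each
other's centralizers. The action of $\PB_r(n,\delta')$ is faithful
exactly when $n>r$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:density}, the image $\cA$ of $\C[TW_n]$ is spanned
by the $g^{\otimes r}$ with $g\in\OO(\bF)$. By Proposition
\ref{prop:PB}(a), its centralizer is the image of $\PB_r(n,\delta')$.

In the basis $\{\uu_i\}$, the matrix group $\OO(\bF)$ is closed under
conjugate transposition. The same then holds for $\cA$ in the tensor
basis. So the Hermitian complement of an $\cA$-submodule is again a
submodule, and $\bE^{\otimes r}$ is a semisimple $\cA$-module. By the
double centralizer theorem, $\cA$ is the centralizer of the image of
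$\PB_r(n,\delta')$. The last assertion is Proposition
\ref{prop:PB}(b).
\end{proof}

The same argument gives the second duality of \cite{DG}, in which the
Brauer algebra $\B_r(n-1)$ of \cite{Br} appears. It is spanned by the
diagrams with no isolated vertices, has loop parameter $n-1$, and acts
on $\bF^{\otimes r}$ through the forms $\beta_d$ with all $x_a\in\bF$.

\begin{thm}\label{thm:SWD-F}
For $q$ as in Theorem \ref{thm:SWD}, the images of $\C[TW_n]$ and
$\B_r(n-1)$ in $\End(\bF^{\otimes r})$ are each other's centralizers.
The action of $\B_r(n-1)$ is faithful exactly when $n>r$.
\end{thm}

\begin{proof}
Restrict Theorem \ref{thm:density} to $\bF^{\otimes r}$ and argue as
above. The analogue of Proposition \ref{prop:PB}(a) is the first
fundamental theorem itself. The proof of Proposition \ref{prop:PB}(b)
applies once row and column $0$ are deleted from the determinant, since
any $n$ vectors in $\bF$ are dependent.
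\end{proof}

\begin{rmk}
The condition $n-1\ge2r$ printed in \cite[Thm.~8.9]{DG} is thus
sufficient for faithfulness, but not necessary.
\end{rmk}

\end{document}
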